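\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Filling lemma}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ReO}{\operatorname{Re}\Omega}
\newcommand{\ImO}{\operatorname{Im}\Omega}
\newcommand{\Mb}{M_{\rm BPS}}

\begin{document}

\begin{center}
{\Large\bf The Mass of Half-flat Quantum Hair}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
$D3$-branes on torsion cycles of a half-flat manifold give a four-dimensional black hole $\Z_k$ quantum hair. The form that calibrates these cycles is not closed, so it does not by itself bound their mass. We determine the least mass at fixed hair in the probe approximation. On half-flat circle bundles over $K3\times S^1$ and $T^5$, a BPS state with $N$ units of hair added has $M^2=\Mb^2+m^2\min(N,k-N)^2$ whenever the resulting charge is carried by a holomorphic curve in the base. We also find all the lightest configurations. The formula is exact at finite circle length $R$, and it needs only a bound on $kR$ that is independent of the black hole charge. It follows from a mass inequality valid for circle bundles over any closed manifold. On the twisted torus we obtain the mass of pure hair for all $k$ and $R$, which shows that a bound on $kR$ is necessary. For torus-fibred half-flat manifolds without isometries we obtain the pure-hair law up to an explicit error. Finally, we bound the energy barrier against shedding $k$ units of hair.
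\end{abstract}

\section{Introduction}

A black hole can carry charge under a discrete gauge group. No classical field reveals this charge, but the Aharonov--Bohm phase of a string encircling the black hole does \cite{KW,CPW}. In Type II compactifications such quantum hair is carried by branes wrapping torsion cycles \cite{CIM,BCMU}.

Half-flat manifolds are a natural source of torsion. They arise as mirrors of Calabi--Yau manifolds with electric NS flux \cite{GLMW,GM,KSTT}, and a flux of divisibility $k$ turns into a $\Z_k$ factor in their homology \cite{Tom,Mar}. Garc\'ia-Compe\'an, Loaiza-Brito, Mart\'inez-Merino and Santos-Silva \cite{GLMS} added $N$ torsional $D3$-branes to a supersymmetric black hole in such a background. By integrating $\Omega$ over the stack they obtained a mass $\Mb+\Delta M$, with $\Delta M$ proportional to $N/k \bmod 1$. They regarded the system as BPS until $N$ reaches $k$, when the stack is radiated away. This computation assumes that the stack minimizes the volume.

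Calibrated torsion cycles also appear in \cite{CU,Mar}, where they support supersymmetric branes in flux backgrounds. More recently, Casas, Marchesano and Zatti \cite{CMZ} used them to relate linking numbers to light massive fields. They found that BPS stacks with $\Z_k$ charge in half-flat domain walls can annihilate topologically, although this is not favoured energetically. To our knowledge, the least mass of a particle with given hair has not been determined in these backgrounds.

The usual geometric tools do not settle the question. Every closed calibration \cite{HL} has zero period on a torsion class. Calibrations modulo an integer were introduced in \cite{Morgan}, and volumes of multiples of a torsion class in general metrics are studied in \cite{Liu}. Minimizers are known to inherit a symmetry in codimension one \cite{Lawson}, and for certain actions whose orbits have an integrable orthogonal distribution \cite{Bind}. Here the codimension is three, and the flux is precisely the failure of that distribution to be integrable.

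In this paper we solve the minimization problem over all cycles, including singular and disconnected ones. Our main result concerns the half-flat manifolds T-dual to $K3\times T^2$ and $T^6$ with NS flux. For a BPS charge with $0\le N<k$ units of hair it reads
\begin{equation}\label{intro}
M^2=\Mb^2+m^2\min(N,k-N)^2 ,
\end{equation}
where $m$ is the mass of one torsional brane. Theorem \ref{main} gives the precise hypotheses and the general form. Three conclusions differ from those of \cite{GLMS}: the hair contributes in quadrature, the mass is largest at half filling, and states with hair are not BPS. The new ingredient is an estimate showing that the error caused by $d\ReO\neq0$ is quadratic in the tilt of the brane. The slack in the calibration inequality can then absorb it.

Section 2 defines the mass and collects what holds on every half-flat manifold. Section 3 proves a bound for circle bundles, derives \eqref{intro}, and examines the loss of hair. Section 4 treats large circles and manifolds without isometries, and Section 5 contains final comments. Appendix A lists the standard facts we use, and Appendix B proves the quadratic estimate.

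\section{Wrapped $D3$-branes and their mass}

Let $Y$ be a closed six-manifold with a half-flat $SU(3)$-structure $(J,\Omega)$, so that
\begin{equation}
d(J\wedge J)=0,\qquad d\ImO=0 .
\end{equation}
As in \cite{GLMS}, we read the mass from the Dirac--Born--Infeld action at a fixed internal metric. We take a constant dilaton, no $B$-field and unit tension. Static branes on a cycle $\Sigma$ then have energy $\Vol(\Sigma)$, which worldvolume flux can only increase. The mass in the charge sector $q\in H_3(Y;\Z)$ is
\begin{equation}
M(q)=\min\{\Vol(\Sigma):[\Sigma]=q\}.
\end{equation}
Here $\Sigma$ runs over integral cycles (Appendix A). The minimum is attained, so it is positive for $q\ne0$.

We can reverse orientations, take unions, and use the closed calibration $\ImO$. These operations give
\begin{equation}\label{norm}
M(-q)=M(q),\qquad M(q+q')\le M(q)+M(q'),\qquad M(q)\ge\Big|\int_q\ImO\Big| .
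\end{equation}
Let $\tau$ be a class of order $k>1$. Closed forms have zero period on $\tau$, so pure hair never saturates a bound given by a closed calibration (compare \cite{CIM}). Also $M((k-1)\tau)=M(\tau)>0$. For $k\ge3$, an expression proportional to $N/k\bmod1$ therefore cannot be the least mass on any half-flat manifold.

For real $x$ we write
\begin{equation}
|x|_k=\min_{j\in\Z}|x+jk| .
\end{equation}
Thus $|N|_k=\min(N,k-N)$ for $0\le N<k$. If $\tau$ has a representative of volume $m$, then \eqref{norm} gives $M(N\tau)\le m|N|_k$. The difficulty is the lower bound.

\section{Black holes on half-flat circle bundles}

\subsection{Why is a calibration not enough?}

Suppose that $\ReO$ calibrates a representative $\Sigma_0$ of $\tau$, of volume $m$. If $\Sigma-N\Sigma_0=\partial\Pi$, then
\begin{equation}
\Vol(\Sigma)\ \ge\ \int_\Sigma\ReO\ =\ Nm+\int_\Pi d\ReO .
\end{equation}
The last term has no definite sign and need not be small. For $N=k$ and $\Sigma=0$ it cancels $Nm$ completely. It contains a topological part, which shifts $N$ by a multiple of $k$, and a remainder that varies continuously with $\Sigma$. We must separate the two and control the remainder. We now do so for branes wrapping an isometric circle.

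\subsection{A mass bound for circle bundles}

Let $X$ be any closed oriented Riemannian manifold. Let $\pi:Y\to X$ be a principal circle bundle with
\begin{equation}
g_Y=\pi^*g_X+\theta^2,\qquad \int_{\rm fibre}\theta=R,\qquad d\theta=F .
\end{equation}
We write $K$ for the unit vertical Killing field, and fix the sign of the Euler class $e$ by $[F]=Re$. Forms on $X$ are identified with their pull-backs.

The preimage of a $p$-cycle $C$, $p\geq1$, has volume $R\Vol(C)$. We orient it so that $\int_{\pi^{-1}C}\theta\wedge\varphi=R\int_C\varphi$. Taking preimages defines the map $\pi^!$ in the Gysin sequence with integer coefficients,
\begin{equation}\label{gysin}
H_{p+2}(X)\xrightarrow{\ e\cap\ }H_p(X)\xrightarrow{\ \pi^!\ }H_{p+1}(Y)\xrightarrow{\ \pi_*\ }H_{p+1}(X).
\end{equation}
We call $c$ a \emph{lift} of $q$ if $\pi^!c=q$. Two lifts differ by an element of $e\cap H_{p+2}(X)$.

Let $\Sigma$ be a $(p+1)$-cycle in $Y$. Its \emph{tilt} $\lambda$ is the length of the component of $K$ normal to $\Sigma$, and we put
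\begin{equation}
E(\Sigma)=\int_\Sigma\lambda^2 .
\end{equation}
Choose an orthonormal tangent frame $v_0,\dots,v_p$ with $v_1,\dots,v_p$ orthogonal to $K$. Then $|\theta(v_0)|=\sqrt{1-\lambda^2}$. The vector $d\pi(v_0)$ has length $\lambda$ and is orthogonal to the orthonormal vectors $d\pi(v_1),\dots,d\pi(v_p)$. Two facts follow. First, the Jacobian of $\pi$ along $\Sigma$ is $\lambda$. Second, since $\sqrt{1-\lambda^2}\le1-\lambda^2/2$, every calibration $\varphi$ of degree $p$ on $X$ satisfies
\begin{equation}\label{slack}
\Vol(\Sigma)\ \ge\ \int_\Sigma\theta\wedge\varphi+\tfrac12E(\Sigma).
\end{equation}

Now let $\Sigma$ minimize volume in a class $q=\pi^!c$. By \eqref{gysin}, $\pi_*\Sigma$ is a boundary. Its volume is at most $\int_\Sigma\lambda$, which is linear in the tilt. Nevertheless it has a filling that is quadratic in the tilt, as we prove in Appendix B.

\begin{lemma}
There is a constant $\kappa$, depending only on $(X,g_X)$ and $p$, with the following property. Suppose that $\|F\|\le1$, that $\Sigma$ is a stationary integral $(p+1)$-cycle in $Y$, and that $\pi_*\Sigma$ is a boundary. Then $\pi_*\Sigma=\partial W$ for an integral chain $W$ with
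\begin{equation}\label{fill}
\Vol(W)\le\kappa\,\Vol(\Sigma)\,E(\Sigma).
\end{equation}
\end{lemma}

The chain $W$ singles out a lift of $q$. Take a cycle $C$ in the class $c$, and write $\Sigma-\pi^{-1}C=\partial\Pi$. The tilt of $\pi^{-1}C$ vanishes, so $\pi_*\pi^{-1}C=0$. Hence $Z=\pi_*\Pi-W$ is an integral cycle, and $c'=c+e\cap[Z]$ is a lift of $q$. For any closed $\varphi$, Stokes' theorem gives
\begin{equation}\label{stokes}
\int_\Sigma\theta\wedge\varphi=R\int_C\varphi+\int_ZF\wedge\varphi+\int_WF\wedge\varphi
=R\int_{c'}\varphi+\int_WF\wedge\varphi .
\end{equation}
This is the separation we wanted. By \eqref{fill}, the last term is at most $E(\Sigma)/4$ in absolute value when $\|F\wedge\varphi\|\Vol(\Sigma)\le1/(4\kappa)$. The slack in \eqref{slack} then absorbs it.

It remains to describe cycles with $E(\Sigma)=0$. For these, $K$ is tangent to $\Sigma$ almost everywhere. The chain swept out by the flow of $K$ vanishes, so $\Sigma$ is invariant. In a local trivialization, its slices at fixed fibre coordinate are integral cycles that do not depend on this coordinate. Since $K$ is tangent, $\Sigma$ is the product of a slice with the circle. The local slices glue to an integral cycle in $X$. With $\delta=1/(4\kappa)$, we have proved the following.

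\begin{theorem}\label{general}
There is $\delta>0$, depending only on $(X,g_X)$ and $p$, such that the following holds for every circle bundle with $\|F\|\le1$. If $\Sigma$ minimizes volume in $q=\pi^!c$, there is a lift $c'$ of $q$ such that
\begin{equation}\label{bound}
\Vol(\Sigma)\ \ge\ R\int_{c'}\varphi+\tfrac14E(\Sigma)
\end{equation}
for every calibration $\varphi$ on $X$ with $\|F\wedge\varphi\|\Vol(\Sigma)\le\delta$. If $E(\Sigma)=0$, then $\Sigma$ is the preimage of an integral cycle in $X$.
\end{theorem}

As a first application, let $\|c\|$ be the supremum of $\int_c\varphi$ over calibrations. Suppose that a lift $c_0$ of least norm has a calibrated representative, so that $M(q)\le R\|c_0\|$. If $\|F\|R\|c_0\|$ is below a constant depending only on $X$ and $p$, every calibration is allowed in \eqref{bound}. Taking the supremum gives $M(q)=R\|c_0\|$ and $E(\Sigma)=0$ for every minimizer. This argument is available on any half-flat manifold with a free isometric circle action of constant orbit length. In the examples below we can also remove the restriction on the size of the charge.

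\subsection{The half-flat manifolds and their discrete charges}

Let $S$ be a Ricci-flat $K3$ surface or a flat four-torus, with hyperk\"ahler forms $\omega_1,\omega_2,\omega_3$. Each unit vector $u\in\mathbf R^3$ gives a complex structure $I_u$ with K\"ahler form $\omega_u=\sum_au_a\omega_a$. We identify $H^2(S;\Z)$ with $H_2(S;\Z)$ and denote the intersection pairing by a dot. Fix a primitive class $f$, represented by a closed form $F_0$, with
\begin{equation}
F_0\wedge\omega_2=F_0\wedge\omega_3=0,\qquad \omega_1\cdot f>0 .
\end{equation}
In other words, $F_0$ has type $(1,1)$ for $I_1$.

Put $X=S\times S^1$, with arc length $y$ on the circle. Let $Y\to X$ have Euler class $kf$ and any connection of curvature $F=kRF_0$. This manifold is T-dual to $S\times T^2$ with $k$ units of NS flux along $f$ and one circle \cite{BEM}. The standard $SU(3)$-structure on such a bundle (see \cite{GP,CS}) is
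\begin{equation}
J=\omega_3+\theta\wedge dy,\qquad\Omega=(\omega_1+i\omega_2)\wedge(\theta+i\,dy).
\end{equation}
It satisfies
\begin{equation}
d(J\wedge J)=2\,\omega_3\wedge F\wedge dy=0,\qquad d\ImO=\omega_2\wedge F=0,\qquad d\ReO=kR\,\omega_1\wedge F_0 ,
\end{equation}
so it is half-flat.

We consider the charges $q=\pi^!c$ with $c\in H_2(S;\Z)$. By \eqref{gysin}, every class $c+jkf$ is a lift of $q$, and every lift projects to one of these in $S$. In particular $\tau=\pi^!f$ has order exactly $k$. For $K3$, the group $H_3(X;\Z)$ is free, so $\tau$ generates all the torsion of $H_3(Y;\Z)$. Define
\begin{equation}
m=R\,\omega_1\cdot f,\qquad \nu=\frac{\omega_1\cdot c}{\omega_1\cdot f},\qquad
\Mb=R\sqrt{(\omega_2\cdot c)^2+(\omega_3\cdot c)^2}.
\end{equation}
The quantity $\Mb$ is the best bound supplied by the closed calibrations $\theta\wedge\omega_u$ with $u_1=0$. It depends only on $q$, while $\nu$ is determined by $q$ modulo $k$. Adding $N$ torsional branes leaves $\Mb$ unchanged and sends $\nu$ to $\nu+N$.

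\subsection{Mass of the black hole}

The periods of the lift $c+jkf$, multiplied by $R$, form the vector
\begin{equation}\label{periods}
\big(\,m(\nu+jk),\ R\,\omega_2\cdot c,\ R\,\omega_3\cdot c\,\big).
\end{equation}
We call a lift \emph{shortest} if it minimizes the length of this vector. There are at most two shortest lifts, and their length is
\begin{equation}
M_*=\sqrt{\Mb^2+m^2|\nu|_k^2}\,.
\end{equation}
We assume $M_*>0$. With $\delta$ given by Theorem \ref{general} for $X$ and $p=2$, we impose
\begin{equation}\label{small}
kR\,\|F_0\|\le1,\qquad (kR)^2\,(\omega_1\cdot f)\,\|F_0\wedge\omega_1\|\le2\delta .
\end{equation}
This is an upper bound on $kR$ that does not involve $c$.

Let $\Sigma$ be a minimizer and suppose that $\Vol(\Sigma)\le M_*$. Theorem \ref{general} provides a lift $c'$, which projects to some $c+jkf$. We choose the calibration $\omega_u$ with
\begin{equation}
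u=\frac1{M_*}\big(\pm m|\nu|_k,\ R\,\omega_2\cdot c,\ R\,\omega_3\cdot c\big),
\end{equation}
where the sign is that of $\nu+jk$. Only $u_1$ contributes to $F\wedge\omega_u$, and $u_1$ is inversely proportional to $M_*$. The size of the black hole therefore cancels:
\begin{equation}
\|F\wedge\omega_u\|\Vol(\Sigma)\le kR\,\|F_0\wedge\omega_1\|\;m|\nu|_k\le\delta .
\end{equation}
The last step uses $|\nu|_k\le k/2$ and \eqref{small}. Thus \eqref{bound} applies, and gives
\begin{equation}
\Vol(\Sigma)\ \ge\ \frac{m^2|\nu|_k\,|\nu+jk|+\Mb^2}{M_*}+\tfrac14E(\Sigma)\ \ge\ M_*+\tfrac14E(\Sigma).
\end{equation}
We conclude that $M(q)\ge M_*$ in all cases. If equality holds, every minimizer has the form $\pi^{-1}C$ with $R\Vol(C)=M_*$.

We next identify $C$. Its class is a lift of $q$. By Wirtinger's inequality, $R\Vol(C)$ is at least the length of the corresponding vector \eqref{periods}. This lift therefore projects to a shortest one, and $C$ is calibrated by some $\omega_u$. The tangent planes of $C$ lie along $S$, so its restriction to almost any interval of $y$ is again a calibrated cycle. Non-zero calibrated cycles have area bounded below, so $C$ lies in finitely many slices $S\times\{y\}$. By King's theorem it is a holomorphic curve in each slice, possibly reducible or multiple. Conversely, if such curves add up to a shortest lift, their preimage has charge $q$ and volume $M_*$. This proves our main result.

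\begin{theorem}\label{main}
Assume \eqref{small}. For every $c\in H_2(S;\Z)$, the charge $q=\pi^!c$ satisfies
\begin{equation}\label{mass}
M(q)^2\ \ge\ \Mb^2+m^2|\nu|_k^2 .
\end{equation}
If the right-hand side is non-zero, equality holds if and only if a shortest lift $c+jkf$ is the class of a holomorphic curve for some $I_u$. In that case the minimizers are exactly the preimages of such curves, with their components placed at arbitrary values of $y$.
\end{theorem}

Several comments are useful at this point.

\begin{enumerate}
\item The condition for equality is easy to check. Let $c_0$ be a shortest lift, and take $u$ along its period vector. Then $c_0$ has type $(1,1)$ for $I_u$, and $\omega_u\cdot c_0>0$. On $K3$, Riemann--Roch and Serre duality make $c_0$ effective if it is a positive multiple of a class of square at least $-2$. On $T^4$, a class with $c_0^2\ge0$ is then a positive semidefinite Hermitian form, and hence the class of an effective divisor \cite{BL}.

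\item Suppose that $f^2\ge0$. Taking $c=Nf$ gives the mass of pure hair,
\begin{equation}\label{lee}
M(N\tau)=m\,|N|_k .
\end{equation}
Now let $c^2>0$ and $\omega_1\cdot c=f\cdot c=0$. Then $\pi^!c$ is BPS. Since $(c+nf)^2>0$ for all $n$, formula \eqref{intro} holds for $\pi^!c+N\tau$ and every $N$. For example, take a projective elliptic $K3$ surface with $\omega_1$ in an ample class and $f$ the fibre class. Any transcendental class $c$ of positive square will do, however large.

\item On a heavy black hole the hair costs
\[
M-\Mb\simeq\frac{m^2|N|_k^2}{2\Mb}.
\]
Almost all the rest mass of the added branes is released as binding energy. The excess is nevertheless strictly positive for $N\not\equiv0\bmod k$, so these states are not BPS.

\item If $\omega_3\cdot c=0$ and equality holds in \eqref{mass}, the minimizers are special Lagrangian and $M=|\int_\Sigma\Omega|$. The period prescription of \cite{GLMS} is thus justified under \eqref{small}, provided it is applied to a shortest lift. Section 4.1 shows that it fails for large $kR$.
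\end{enumerate}

\subsection{How the hair is lost}

By \eqref{lee}, a stack of $N$ torsional branes with $k/2<N\le k$ is not the lightest state in its sector. It can release the energy $(2N-k)m$ by turning into $k-N$ antibranes. Decay is therefore allowed as soon as $N$ exceeds $k/2$. We now show that it must cross a barrier, even for $N=k$.

Let $C$ and $C'$ be curves in the classes $c$ and $c+jkf$, with $j\neq0$. Consider a motion $\Sigma_s=\pi^{-1}C+\partial\Pi_s$, $0\le s\le1$, ending at $\Sigma_1=\pi^{-1}C'$. Here the swept chain $\Pi_s$ is continuous in the volume norm, and $\Pi_0=0$.

The projection of $\Pi_s$ to $S$ is an integer-valued function $w_s$, which is continuous in $s$ as an element of $L^1(S)$. Its boundary is the projection of $\Sigma_s$. This projection vanishes at $s=1$, so $w_1$ is constant. Stokes' theorem for $\theta\wedge\omega_1$ gives
\begin{equation}
jk\,m=\int_{\Pi_1}F\wedge\omega_1=w_1\,k\,m ,
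\end{equation}
and hence $w_1=j$.

Suppose that $j>0$; otherwise replace $w_s$ by $-w_s$. The volume of $\{w_s\ge1\}$ moves continuously from $0$ to $\Vol(S)$, so at some time it equals $\Vol(S)/2$. The perimeter of this set is at most the total variation of $w_s$, which is at most $\Vol(\Sigma_s)$. Let $\mathcal I(S)>0$ be the least perimeter of a region containing half the volume of $S$. We obtain
\begin{equation}
\max_s\Vol(\Sigma_s)\ge\mathcal I(S),\qquad \Vol(\Pi_1)\ge|j|\Vol(S).
\end{equation}
Neither bound depends on $R$ or $k$. In particular, for $km<\mathcal I(S)$ a stack of $k$ branes at rest cannot disappear classically, although its charge is trivial. This parallels the observation of \cite{CMZ} for BPS stacks in domain walls.

\section{Quantum hair in other regimes}

\subsection{The twisted torus at any radius}

For the simplest half-flat manifold \cite{GLMW,KSTT} we can drop \eqref{small} altogether. Let $S$ be the product of a square torus of side $L$, with coordinates $x^1,x^2$, and a flat torus $T^2$ of area $A$. Take $F=b\,dx^1\wedge dx^2$ with $b=kR/L^2$. We give
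\[
Y=\mathrm{Nil}\times T^2\times S^1
\]
the product metric, where $\mathrm{Nil}$ is the Heisenberg nilmanifold. Then $\tau$ is the class of the fibre times $T^2$, and $m=RA$.

Slice a cycle of class $N\tau$ over the points of $T^2$, and project the slices to $\mathrm{Nil}$. Almost every slice is homologous to $N$ fibres. By the coarea inequality, $M(N\tau)$ is at least $A$ times the least length of such a one-cycle, and product cycles attain this value. We compute the least length directly. The curves that appear are among the known closed geodesics of Heisenberg manifolds \cite{Eber}.

Decompose the one-cycle into closed curves. Suppose first that one of them winds around the base torus. The total winding is zero, so another one does too, and the length is at least $2L$. The value $2L$ is attained for every $N\not\equiv0\bmod k$. Indeed, the horizontal lifts of the $x^1$-circles close up at $k$ values of $x^2$, spaced by $L/k$. Two of them at distance $NL/k$ enclose flux $NR$, so their difference is homologous to $\pm N$ fibres.

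Suppose instead that every component is contractible in the base. Each component then lifts to $\mathbf R^2\times S^1$, where
\[
\theta=dt+\tfrac b2(x^1dx^2-x^2dx^1),\qquad t\sim t+R .
\]
Let it wind $n$ times in $t$. Let its planar projection have length $s$ and signed area $a$. Then $\int\theta=nR+ba$, and $|a|\le s^2/4\pi$ by the isoperimetric inequality. The length of the component is at least $[s^2+(\int\theta)^2]^{1/2}$, and hence at least $\ell(|n|R)$, where
\begin{equation}
\ell(z)=\min_{s\ge0}\Big[s^2+\Big(z-\frac{bs^2}{4\pi}\Big)_+^2\Big]^{1/2}
=\begin{cases}z,& z\le2\pi/b,\\[2pt] \big(4\pi z/b-4\pi^2/b^2\big)^{1/2},& z\ge2\pi/b .\end{cases}
\end{equation}
A multiply wound fibre attains the first branch. A helix of constant slope over a round circle attains the second.

The function $\ell$ is increasing and concave with $\ell(0)=0$, so it is subadditive. The windings of the components add up to $N$ modulo $k$. The least total length in this second case is therefore $\ell(|N|_kR)$.

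\begin{theorem}\label{nil}
On the twisted torus, for all $k$, $R$, $L$ and $N$,
\begin{equation}
M(N\tau)=A\,\min\big\{\,2L,\ \ell(|N|_kR)\,\big\}.
\end{equation}
\end{theorem}

Since $\ell(z)<z$ for $z>2\pi/b$, the linear law \eqref{lee} holds exactly when $|N|_kR\le\min(2L,2\pi/b)$. For even $k$ it holds in every sector if and only if
\begin{equation}
kR\le2\sqrt\pi\,L .
\end{equation}
Theorem \ref{main} therefore needs a hypothesis like \eqref{small}, and $kR$ is the right quantity to bound. Beyond the threshold, the calibrated stack loses to a helix or to a brane--antibrane pair wrapping the base.

\subsection{Manifolds without an isometry}

The mirror of a generic Calabi--Yau manifold with flux is expected to have a special Lagrangian torus fibration \cite{SYZ,GLMW}, but no circle isometry. For such manifolds a simpler argument gives \eqref{lee} up to a controlled error.

Let $Y$ be a closed half-flat manifold, and let $\tau$ be a class of order $k$ with a representative of volume $m$. We make two assumptions.
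\begin{enumerate}
\item The sectional curvature is at most $r_0^{-2}$, and the injectivity radius is at least $r_0$.
\item Every set of diameter at most $D$ lies in an open set $U$ such that $H_3(U;\Z)$ is generated by a cycle of class $\tau$. Moreover, $U$ carries a closed three-form of comass at most $1+\epsilon$ whose period on this cycle is $m$.
\end{enumerate}
For a fibration, $U$ is a neighbourhood of a fibre, which may be singular. The number $\epsilon$ then measures how far $\ReO$ is from being closed on $U$.

Let $\Sigma$ minimize in the class $N\tau$, so that $\Vol(\Sigma)\le km/2$. By monotonicity, each ball of radius $r_0$ centred on its support contains volume at least $\eta r_0^3$, where $\eta>0$ is universal. A maximal $2r_0$-separated subset of the support thus has at most $km/(2\eta r_0^3)$ points. The balls of radius $3r_0$ about these points cover the open $r_0$-neighbourhood of the support. This neighbourhood therefore has finitely many components, each of diameter at most $3km/(\eta r_0^2)$.

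Suppose that $D$ is at least this large. The part of $\Sigma$ in the $i$-th component is a cycle contained in some $U$, where it is homologous to $n_i$ times the generator. Its volume is at least $|n_i|m/(1+\epsilon)$. Since $\sum_in_i\equiv N\bmod k$, we obtain the following.

\begin{theorem}\label{syz}
Under the two assumptions above, if $D\ge3km/(\eta r_0^2)$, then
\begin{equation}
\frac{m\,|N|_k}{1+\epsilon}\ \le\ M(N\tau)\ \le\ m\,|N|_k\qquad\text{for all }N.
\end{equation}
\end{theorem}

As an example, take a non-trivial principal $T^3$-bundle over a cubic torus of side $L$, with $J=\sum_a\theta^a\wedge dx^a$ and $\Omega=\bigwedge_a(\theta^a+i\,dx^a)$. It is half-flat when $d\theta^a\wedge dx^b$ is symmetric in $a$ and $b$, which allows six independent fluxes. Its fibre class is torsion. Keep the fibre and the flux quanta fixed, and let $L$ grow. Then $r_0$ and $D$ can be kept fixed. Over a ball of radius $2D$ we can write $\theta^a=dt^a+O(L^{-2})$. The closed form $dt^1\wedge dt^2\wedge dt^3$ then gives $\epsilon=O(L^{-2})$.

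\section{Final Comments}

We have determined the least mass of $D3$-branes with $\Z_k$ hair on a class of half-flat manifolds. For small $kR$, a torsional charge behaves as a central charge defined modulo $km$, and the lightest state selects its smallest value. This gives an exact BPS-like formula, although no closed calibration detects the hair. The formula is uniform in the black hole charge, and we have identified all the states that saturate it.

The results have definite limits. They concern classical probe branes at a fixed internal metric. Half-flat backgrounds of this kind are slices of domain walls rather than Minkowski vacua, and we have not constructed a back-reacted four-dimensional solution. The charges in Theorem \ref{main} are mutually local, so their BPS limits are small black holes. For dyonic charges we have only the bounds \eqref{norm}. For the mirror of a generic Calabi--Yau threefold, Theorem \ref{syz} rests on assumptions about the metric that we have not verified.

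We have also not computed the entropy. Theorem \ref{main} does identify the space of lightest cycles in each sector where the bound is attained. A microscopic count of the states with hair would start from this space.

\appendix

\section{Notation and standard facts}

Chains and cycles are integral currents, and $\Vol$ is their mass, that is, their volume counted with multiplicity. We write $\|T\|$ for the volume measure of a chain $T$. For a form, $\|\alpha\|$ is its comass, the supremum of its values on oriented orthonormal frames. A calibration on $X$ is a smooth closed form of comass at most one. We use the following facts on closed Riemannian manifolds \cite{FF,Fed,Simon}.

\begin{enumerate}
\item Integral currents compute integral homology. Every class contains a cycle of least volume, and every boundary has a filling of least volume. A minimizing cycle is stationary: $\int_\Sigma\operatorname{div}_\Sigma V=0$ for every smooth vector field $V$.

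\item There are $\rho_0,\gamma>0$ such that any $(d-1)$-cycle $T$ in a ball of radius $\rho_0$, with $d\geq 2$, bounds a chain $W$ with $\Vol(W)^{(d-1)/d}\le\gamma\Vol(T)$.

\item There is $\gamma'$ such that any boundary $T$ has a filling of volume at most $\gamma'\Vol(T)$. To see this, deform $T$ into a fixed triangulation and apply a right inverse of the simplicial boundary map on its image.

\item A $d$-chain $W$ has density at least one at $\|W\|$-almost every point. Put $v(s)=\|W\|(B_s)$ for concentric closed balls $B_s$. For almost every $s$, the restriction of $W$ to $B_s$ is an integral chain whose boundary has volume at most $\|\partial W\|(B_s)+v'(s)$.

\item A one-cycle is a sum of closed curves whose lengths add up to its volume. An integral cycle calibrated by a K\"ahler form is a sum of holomorphic curves with positive multiplicities \cite{King}.
\end{enumerate}

\section{Proof of the filling lemma}

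Below, $\kappa_1,\kappa_2,\dots$ depend only on $(X,g_X)$ and $p$. In particular they do not depend on $R$ or on the bundle. For $B\subset X$ define
\begin{equation}
\mu(B)=\|\Sigma\|(\pi^{-1}B),\qquad E(B)=\int_{\pi^{-1}B}\lambda^2\,d\|\Sigma\| .
\end{equation}
Let $T=\pi_*\Sigma$. The Jacobian of $\pi$ is $\lambda$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\|T\|(B)^2\le\mu(B)\,E(B).
\end{equation}

\paragraph{Density in the base.} We first adapt the monotonicity formula to show that
\begin{equation}\label{density}
\mu(B_\rho(x))\le\kappa_1\,\rho^p\,\Vol(\Sigma)
\end{equation}
for all $x$ and $\rho$, including $\rho<R$.

Let $r$ be the distance from $x$. Decrease $\rho_0$ so that it is below the injectivity radius, and so that $\operatorname{Hess}(r^2/2)\ge(1-\kappa_2r)g_X\ge0$ for $r\le\rho_0$. Choose a smooth non-increasing function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $\rho\le\rho_0$, let $\tilde V$ be the horizontal lift of $V=\chi(r/\rho)\,r\nabla r$. Since $\mathcal L_{\tilde V}\theta=\iota_VF$, we have
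\begin{equation}
\tfrac12\mathcal L_{\tilde V}g_Y=\chi\operatorname{Hess}(r^2/2)+\frac r\rho\,\chi'\,dr^2+\tfrac12\big(\theta\otimes\iota_VF+\iota_VF\otimes\theta\big).
\end{equation}
On a tangent plane of $\Sigma$, the trace of $\pi^*g_X$ is $p+\lambda^2\ge p$, and the trace of $dr^2$ is at most one. The trace of the last term is at most $r\chi$ in absolute value, because $\|F\|\le1$. As $\chi'\le0$, we find
\begin{equation}
\operatorname{div}_\Sigma\tilde V\ge(p-\kappa_3\rho)\,\chi+\frac r\rho\,\chi' .
\end{equation}
Put $I(\rho)=\int\chi(r/\rho)\,d\mu$. Stationarity gives $\rho I'\ge(p-\kappa_3\rho)I$, so $e^{\kappa_3\rho}\rho^{-p}I(\rho)$ is non-decreasing. Since $\mu(B_{\rho/2})\le I(\rho)$ and $I(\rho_0)\le\Vol(\Sigma)$, this proves \eqref{density} for radii up to $\rho_0/2$. For larger radii it is immediate.

\paragraph{The filling.} Let $W$ be a filling of $T$ of least volume, and put $d=p+2$. We use a choice of radii of the kind found in proofs of isoperimetric inequalities, for example in \cite{Wenger}. Fix $\varepsilon>0$, smaller than the volume of the unit $d$-ball, with
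\begin{equation}\label{eps}
2^{d+1}\gamma\,\varepsilon^{1/d}\le1 .
\end{equation}
Set $v_0=\varepsilon(\rho_0/10)^d$.

Suppose first that $\Vol(W)\ge v_0$. Fact 3 and \eqref{cs} give
\begin{equation}
\Vol(W)\le\frac{\Vol(W)^2}{v_0}\le\frac{\gamma'^2}{v_0}\Vol(T)^2\le\frac{\gamma'^2}{v_0}\Vol(\Sigma)E(\Sigma),
\end{equation}
which is \eqref{fill}.

Now suppose that $\Vol(W)<v_0$. Let $x$ be a point where $W$ has density at least one. Put $v(s)=\|W\|(B_s(x))$ and
\begin{equation}
\rho=\rho(x)=\sup\{s\le\rho_0:\ v(s)\ge\varepsilon s^d\}.
\end{equation}
Then $0<\rho<\rho_0/10$. Moreover $v(\rho)\ge\varepsilon\rho^d$, while $v(s)<\varepsilon s^d$ for $\rho<s\le\rho_0$.

The function $v$ is non-decreasing. Hence we can choose $s\in(\rho,2\rho)$ at which fact 4 applies and
\[
v'(s)\le v(2\rho)/\rho\le2^d\varepsilon\rho^{d-1}.
\]
The restriction of $W$ to $B_s(x)$ is a least filling of its own boundary. Facts 2 and 4 therefore give
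\begin{equation}
\varepsilon^{(d-1)/d}\rho^{d-1}\le v(s)^{(d-1)/d}\le\gamma\,\|T\|(B_{2\rho}(x))+2^d\gamma\,\varepsilon\rho^{d-1}.
\end{equation}
By \eqref{eps}, the last term is at most half of the left-hand side. It follows that $\rho^{p+1}\le\kappa_4\|T\|(B_{2\rho}(x))$. We square this inequality, apply \eqref{cs} and \eqref{density}, and divide by $\rho^p$. The result is
\begin{equation}\label{local}
\rho^{d}\le\kappa_5\Vol(\Sigma)\,E(B_{2\rho}(x)).
\end{equation}

By the Vitali covering lemma, we can select disjoint balls $B_{2\rho_i}(x_i)$, with $\rho_i=\rho(x_i)$, such that the balls $B_{10\rho_i}(x_i)$ cover $\|W\|$-almost all of $X$. Summing \eqref{local} over these balls gives
\begin{equation}
\Vol(W)\le\sum_i\varepsilon\,(10\rho_i)^d\le10^d\varepsilon\,\kappa_5\Vol(\Sigma)\,E(\Sigma).
\end{equation}
This proves \eqref{fill} in the remaining case. \qed

\begin{thebibliography}{99}
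\small
\bibitem{KW} L.~M.~Krauss and F.~Wilczek, \emph{Discrete gauge symmetry in continuum theories}, Phys. Rev. Lett. 62 (1989) 1221.
\bibitem{CPW} S.~Coleman, J.~Preskill and F.~Wilczek, \emph{Quantum hair on black holes}, hep-th/9201059.
\bibitem{CIM} P.~G.~C\'amara, L.~E.~Ib\'a\~nez and F.~Marchesano, \emph{RR photons}, arXiv:1106.0060.
\bibitem{BCMU} M.~Berasaluce-Gonz\'alez, P.~G.~C\'amara, F.~Marchesano and A.~M.~Uranga, \emph{$Z_p$ charged branes in flux compactifications}, arXiv:1211.5317.
\bibitem{GLMW} S.~Gurrieri, J.~Louis, A.~Micu and D.~Waldram, \emph{Mirror symmetry in generalized Calabi--Yau compactifications}, hep-th/0211102.
\bibitem{GM} S.~Gurrieri and A.~Micu, \emph{Type IIB theory on half-flat manifolds}, hep-th/0212278.
\bibitem{KSTT} S.~Kachru, M.~B.~Schulz, P.~K.~Tripathy and S.~P.~Trivedi, \emph{New supersymmetric string compactifications}, hep-th/0211182.
\bibitem{Tom} A.~Tomasiello, \emph{Topological mirror symmetry with fluxes}, hep-th/0502148.
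\bibitem{Mar} F.~Marchesano, \emph{D6-branes and torsion}, hep-th/0603210.
\bibitem{GLMS} H.~Garc\'ia-Compe\'an, O.~Loaiza-Brito, A.~Mart\'inez-Merino and R.~Santos-Silva, \emph{Half-flat quantum hair}, arXiv:1310.4557.
\bibitem{CU} J.~F.~G.~Cascales and A.~M.~Uranga, \emph{Branes on generalized calibrated submanifolds}, hep-th/0407132.
\bibitem{CMZ} G.~F.~Casas, F.~Marchesano and M.~Zatti, \emph{Torsion in cohomology and dimensional reduction}, arXiv:2306.14959.
\bibitem{HL} R.~Harvey and H.~B.~Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982) 47.
\bibitem{Morgan} F.~Morgan, \emph{Calibrations modulo $\nu$}, Adv. Math. 64 (1987) 32.
\bibitem{Liu} Z.~Liu, \emph{Homologically area-minimizing surfaces that cannot be calibrated}, arXiv:2310.19860.
\bibitem{Lawson} H.~B.~Lawson, \emph{The equivariant Plateau problem and interior regularity}, Trans. Amer. Math. Soc. 173 (1972) 231.
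\bibitem{Bind} D.~Bindschadler, \emph{Invariant solutions to the oriented Plateau problem of maximal codimension}, Trans. Amer. Math. Soc. 261 (1980) 439.
\bibitem{BEM} P.~Bouwknegt, J.~Evslin and V.~Mathai, \emph{T-duality: topology change from H-flux}, hep-th/0306062.
\bibitem{GP} E.~Goldstein and S.~Prokushkin, \emph{Geometric model for complex non-K\"ahler manifolds with $SU(3)$ structure}, hep-th/0212307.
\bibitem{CS} D.~Conti and S.~Salamon, \emph{Generalized Killing spinors in dimension 5}, Trans. Amer. Math. Soc. 359 (2007) 5319.
\bibitem{BL} C.~Birkenhake and H.~Lange, \emph{Complex Abelian Varieties}, 2nd ed., Springer, 2004, Chapter 3.
\bibitem{Eber} P.~Eberlein, \emph{Geometry of 2-step nilpotent groups with a left invariant metric}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994) 611.
\bibitem{SYZ} A.~Strominger, S.-T.~Yau and E.~Zaslow, \emph{Mirror symmetry is T-duality}, hep-th/9606040.
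\bibitem{FF} H.~Federer and W.~H.~Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960) 458.
\bibitem{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{Simon} L.~Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.
\bibitem{King} J.~R.~King, \emph{The currents defined by analytic varieties}, Acta Math. 127 (1971) 185.
\bibitem{Wenger} S.~Wenger, \emph{Isoperimetric inequalities of Euclidean type in metric spaces}, Geom. Funct. Anal. 15 (2005) 534.
\end{thebibliography}

\end{document}
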